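# Atom-optics simulation of lattice transport with stretched-exponentially small errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a Bragg-driven momentum-space lattice can reproduce tight-binding dynamics far more accurately than the rotating-wave approximation allows. Using only weak tones on a single pair of laser beams, we construct pulse sequences for any time-dependent, finite-range Hamiltonian on $N$ sites. We prove that the error, including all off-resonant couplings and all leakage, is at most $\epsilon$ when the simulation is slowed by a factor $O[\ln^{2+\eta}(N/\epsilon)\ln N]$, for any $\eta>0$. The standard drive requires a slowdown proportional to $1/\epsilon$. The construction uses a tilt and a staggered light shift to detune unwanted multiphoton transitions on all links at once.

---

Synthetic lattices, in which driven transitions take the place of tunneling, have brought site-by-site control to the study of transport with cold atoms. Following a proposal by Gadway [1], Meier, An, and Gadway [2] coupled the momentum states of a condensate with a comb of Bragg frequencies and controlled each tunneling amplitude, tunneling phase, and site energy. The method has since been applied to topological boundary states [3], disordered topological wires [4], and lattices with second-neighbor tunneling [5].

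Its accuracy is limited by the fact that every tone acts on every link. The intended model appears only at first order in the ratio of the tunneling energy to the recoil energy $E_R$. Ronco *et al.* [6] recently extended the first-order design to other quantum resonances. They improved its fidelity by numerical optimal control and gained partial control of second-neighbor terms. On the rigorous side, the same equation is known to be approximately controllable [7], and averaging gives transfer errors bounded by the inverse pulse duration [8]. Derivative-based pulses remove errors at low orders in anharmonic ladders [9]. Solovay–Kitaev methods [10] reach polylogarithmic cost in the accuracy, but they assume a closed space of fixed dimension. None of these results gives high accuracy at a speed that is nearly independent of the lattice size.

Here, we prove that both can be achieved together. The error falls as a stretched exponential of the slowdown, the lattice size enters the slowdown only through logarithms, and tunneling of any finite range is allowed. We combine several established ideas: the suppression and restoration of tunneling in a tilted lattice [11], the two interleaved ladders of a tilted dimerized chain [12], high-order adiabatic and Floquet expansions [13–15], and meshes of two-site gates [16–18]. The new element is a pulse that applies independently chosen gates to all pairs of sites simultaneously, with a proven bound on the crosstalk between them.

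*The Bragg-driven lattice.* We set $\hbar=1$ and measure energies in units of $4E_R$. The state $|n\rangle$ carries $2n$ photon momenta. The microscopic model of Refs. [1,2] is

$$H(s)=\hat n^2+\sum_{n\in\mathbb Z}\big[\chi(s)|n+1\rangle\langle n|+\text{h.c.}\big],\tag{1}$$

where $s$ is the laboratory time. We keep all momentum states. Each of our pulses is a comb with complex envelopes $t_j(s)$ and a common detuning $F$,

$$\chi(s)=e^{iFs}\sum_j t_j(s)\,e^{-i(2j+1)s},\tag{2}$$

with $s$ measured from the start of the pulse. In the frame rotating with $\hat n^2-F\hat n$, Eq. (1) becomes exactly

$$K(s)=F\hat n+\sum_{n,j}\big[t_j(s)e^{2i(n-j)s}|n+1\rangle\langle n|+\text{h.c.}\big].\tag{3}$$

The standard scheme retains only the terms with $j=n$.

The discarded terms do more than produce fast oscillations. For constant tones and $F=0$, the second-order Floquet Hamiltonian [19] contains a hop from $n$ to $n+2$ with amplitude

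$$\sum_{\mu\neq0}\frac{t_{n+1-\mu}\,t_{n+\mu}}{2\mu}.\tag{4}$$

For a three-site chain this equals $t_nt_{n+1}/8E_R$ in physical units. The process is resonant, so smooth switching does not remove it. By this perturbative estimate, following $\mathcal N$ tunneling times with error $\epsilon$ takes a laboratory time of order $\mathcal N^2/\epsilon$.

*Simulation beyond the rotating-wave approximation.* Let $P$ project onto the sites $1,\dots,N$. The target is a piecewise continuous, time-dependent Hamiltonian $h$ on these sites, with range $r\ge1$ and tunneling strength $J$. By this we mean that at all times

$$h_{nn'}=0\quad\text{for }|n-n'|>r,\qquad \sum_{n'\ne n}|h_{nn'}|\le J.$$

The site energies are unrestricted. Let $U_h$ be the propagator of $h$ over a time $T$.

**Theorem.** *For every $\eta>0$ there is a constant $C_\eta$ with the following property. Let $N\ge2$, $0<\epsilon\le1/2$, and $\Lambda=\ln(N/\epsilon)$. For every target $h$ and time $T$ there is a sequence of pulses of the form (2) whose exact propagator $\mathcal U$ under Eq. (1) obeys*

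$$\|(\mathcal U-DU_h)P\|\le\epsilon\tag{5}$$

*in operator norm. Here $D$ is a diagonal unitary determined by the construction. Each pulse has at most $N+4$ tones, with $|t_j|\le F<1$. The total duration is*

$$\mathcal T\le C_\eta\,\min\{N,\ r(JT+\Lambda)\}\;\Lambda^{2+\eta}\ln N.\tag{6}$$

*The same holds for an arbitrary $N\times N$ unitary in place of $U_h$, with the minimum replaced by $N$.*

The known phases in $D$ play the same role as the local transformation that defines the lattice sites in Ref. [2]. They do not affect populations and can be absorbed into any later sequence. Equation (5) holds for every initial state on the chain, and it includes the amplitude lost through the hard walls.

For $JT\ge\Lambda$, the laboratory time per simulated tunneling time is $O(r\Lambda^{2+\eta}\ln N)$. Equivalently, at an effective tunneling rate $J_{\rm eff}=JT/\mathcal T$, the attainable error in physical units is

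$$\epsilon\le N\exp\!\Big[-c_\eta\Big(\frac{E_R}{rJ_{\rm eff}\ln N}\Big)^{1/(2+\eta)}\Big],\tag{7}$$

with $c_\eta>0$. This replaces the linear dependence on $J_{\rm eff}/E_R$ of the standard drive.

*Pairing sites with a tilt and a light shift.* Since all tones share the detuning $F$, any process that moves an atom by $d$ sites is detuned by $dF$ modulo 2, whichever tones it uses. For small $F$, the tilt thus blocks all transport up to distances of order $1/F$, including the hop in Eq. (4).

We restore only the resonances that we want. Tones of amplitude $(F/2)\tan2\theta$ on the links $(2m-1,2m)$ push the two levels of each such link apart. The dressed energies are

$$\mathcal E_{2m}=2mF+\delta,\qquad \mathcal E_{2m+1}=(2m+1)F-\delta,\qquad \delta=\tfrac F2(\sec2\theta-1).\tag{8}$$

As $\theta$ rises from $0$ to $\pi/6$, the two sites of each *pair* $\{2m,2m+1\}$ become degenerate. Different pairs stay at least $F$ apart throughout. A much weaker tone on the link $(2m,2m+1)$ then rotates pair $m$, after which $\theta$ returns to zero.

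The off-resonant terms still modify these rotations, but the gaps keep them from connecting different pairs. What remains is a small error inside each pair, and this can be cancelled by adjusting the complex amplitude of that pair's tone.

We drive the pairs $m=0,\dots,M$, with $M=\lceil N/2\rceil$, and denote their projector by $P_M$.

**Proposition.** *Fix $\gamma>1$. There are constants $A$ and $C$ such that the following holds for all integers $N,R\ge2$. Set*

$$\ell=\ln(NR),\qquad F=\frac1{A^2R^\gamma\ell},\qquad \tau=A^3R^{2\gamma}\ell.\tag{9}$$

*Let $g=\bigoplus_m g_m$ consist of $2\times2$ unitaries on the driven pairs, with $|(g_m)_{12}|\le|(g_m)_{11}|$. Then there are a pulse of duration $\tau$ with $|t_j|\le F$, and a diagonal unitary $D$, such that the propagator $U$ of the pulse satisfies*

$$\|(U-Dg)P_M\|\le C\epsilon_R,\qquad \epsilon_R=AR^\gamma(N+R)2^{-R}.\tag{10}$$

The proof is given in Secs. I–III of the Supplemental Material. Equation (3) is invariant under a joint shift of $n$ and $j$, so the Proposition also holds for the pairs $\{2m-1,2m\}$.

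*Transport from layers of two-site gates.* We call a set of gates on disjoint pairs of one parity a *layer*. Clements *et al.* [16] showed that every $L\times L$ unitary is a product of at most $L$ alternating layers and a diagonal unitary. In Sec. IV we combine this with a light-cone decomposition [17]. The result is that $U_h$ is approximated within $\epsilon/2$ by

$$d=O(\min\{N,\ r(JT+\Lambda)\})\tag{11}$$

layers, together with diagonal unitaries.

The Theorem now follows. Any two-site gate is a real rotation through an angle in $[0,\pi/2]$, placed between two diagonal unitaries. Halving the angle splits each layer into two layers that satisfy the condition of the Proposition. Pairs that straddle an end of the chain, or lie outside it, are assigned the identity.

Diagonal unitaries cost no time, as with virtual phase gates [20]. Suppose that the preceding pulses have left an extra factor $D$ and the next layer is $g$. We then apply the Proposition to $gD^{-1}$, whose entries have the same moduli as those of $g$. Diagonal factors in the circuit itself are absorbed in the same way.

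The ideal evolution never leaves the range of $P$, so the errors of the $2d=O(N)$ pulses simply add. Their sum is below $\epsilon/2$ for some $R=O(\Lambda)$. Choosing $\gamma=1+\eta/4$ gives $\tau=O(\Lambda^{2+\eta}\ln N)$, and $\mathcal T=2d\tau$ obeys Eq. (6). For an arbitrary unitary we use Ref. [16] directly, with $L=N$. ∎

*Outlook.* We have shown that off-resonant Bragg couplings do not impose a power-law trade-off between speed and accuracy in momentum-space lattices. The same weak comb that produces nearest-neighbor tunneling can produce longer-range tunneling and closed loops threaded by flux, with errors obeying Eq. (7).

The result concerns the single-particle model (1), at zero quasimomentum and with exactly specified tones. It does not address the wave-packet separation, collisions, or amplitude uncertainties discussed in Ref. [2]. As in a measurement by time of flight, each evolution time $T$ requires its own run, and here also its own pulse sequence. The result is asymptotic: we have not evaluated $A$, and we claim no advantage at the parameters of existing experiments. Finding the crossover calls for numerical study. Whether the exponent $2+\eta$ can be lowered is also open.

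---

# Supplemental material

## I. Details of the pulse

Throughout, $C$ denotes constants that depend only on $\gamma$ and on two fixed envelope shapes. In particular, they do not depend on $A$, $N$, or $R$. The constant $A$ is taken large compared with them. With $\kappa=1/(AR^{\gamma/2})$, Eq. (9) gives

$$F\ell=\kappa^2,\qquad \frac1\tau\le F\kappa,\qquad \frac{R^\gamma}{F\tau}=\tau F\kappa^2=\frac1A,\qquad RF\le R\kappa^2\le\frac1{A^2}.\tag{S1}$$

We choose two real functions on $[0,1]$:

- $\Theta(u)\in[0,\pi/6]$ vanishes near both ends and equals $\pi/6$ on $[1/3,2/3]$.
- $w(u)\ge0$ is supported in $[1/3,2/3]$ and has unit integral.

Both are of Gevrey class $\gamma$, meaning that their $p$th derivatives are bounded by $C^{p+1}(p!)^\gamma$. Such cutoffs exist for every $\gamma>1$, and the class is closed under differentiation and under composition with analytic functions [21].

With $\theta(s)=\Theta(s/\tau)$, the tones are

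$$t_{2m-1}=\frac F2\tan2\theta\quad(0\le m\le M+1),\qquad t_{2m}=\frac{4z_me^{-i\beta}}{3\tau}\,w(s/\tau)\quad(0\le m\le M).\tag{S2}$$

The phase is $\beta=\int_0^{\tau/3}(F-2\delta)\,ds$. The complex numbers $z_m$, with $|z_m|\le3$, will be fixed in Sec. III. There are $2M+3\le N+4$ tones, all with $|j|\le N+2$. For large $A$ they satisfy $|t_j|\le F$.

The tilt and the resonant terms of the odd tones are diagonalized by the vectors

$$\cos\theta\,|2m-1\rangle-\sin\theta\,|2m\rangle,\qquad \sin\theta\,|2m-1\rangle+\cos\theta\,|2m\rangle.$$

Their energies are $(2m-1)F-\delta$ and $2mF+\delta$. Undressed sites keep the energy $nF$. Let $O(s)$ be the corresponding orthogonal matrix and $\mathcal E(s)$ the diagonal matrix of energies. Because $0\le\delta\le F/2$, both energies of pair $m$ lie in $[2mF,(2m+1)F]$, for every $m\in\mathbb Z$. Hence

$$|\mathcal E_n-\mathcal E_{n'}|\ge F\ \text{ for different pairs},\qquad |\mathcal E_n-\mathcal E_{n'}|\le F(|n-n'|+1).\tag{S3}$$

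In the dressed frame the exact Hamiltonian is

$$O^{\mathsf T}KO-iO^{\mathsf T}\frac{dO}{ds}=\mathcal E+V.$$

We write operators as Fourier sums, $X_{nn'}=\sum_\mu X_{nn',\mu}(s)e^{2i\mu s}$, whose coefficients depend on $s$ only through the envelopes. A prime on an operator denotes differentiation of these coefficients alone. We write $X^0$ for the part with $\mu=0$ and $X^{\rm osc}$ for the rest. The projection $\Pi$ keeps the coefficients with $\mu=0$ and with $n,n'$ in the same pair.

The operator $V$ has range at most 3 and vanishes near both ends of the pulse. Its part $V^0$ comes from the resonant even tones and from $dO/ds$. The latter connects only $2m-1$ and $2m$, which belong to different pairs. The even tone $t_{2m}$ connects $\{2m-1,2m\}$ to $\{2m+1,2m+2\}$. Of these four matrix elements only one lies within a pair, and it equals $t_{2m}\cos^2\theta=3t_{2m}/4$. Therefore

$$\Pi V=\frac{w(s/\tau)}\tau\sum_{m=0}^M\big[z_me^{-i\beta}|2m+1\rangle\langle2m|+\text{h.c.}\big].\tag{S4}$$

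## II. Decoupling of the pairs

### A. Change of frame

We seek an invertible $W$, and a $B$ with $\Pi B=B$, such that

$$(\mathcal E+V)W-i\frac{dW}{ds}=W(\mathcal E+B)+Z\tag{S5}$$

with a small remainder $Z$. We use a time-dependent form of Bloch's wave-operator expansion [13], truncated at high order as in Refs. [14,15]. The bounds below are derived directly, since the norm of $V$ itself can grow with $N$.

Let $\mathcal L$ multiply the coefficient $(n,n',\mu)$ by

$$\Delta=\mathcal E_n-\mathcal E_{n'}+2\mu.$$

Then Eq. (S5) reads $\mathcal LW+VW-iW'-WB=Z$. Let $\mathcal R$ discard the $\Pi$ part of an operator and divide its other coefficients by $\Delta$. Starting from $W_0=1$, define for $1\le k\le R$

$$B_k=\Pi(VW_{k-1}),\qquad W_k=\mathcal R\Big[-VW_{k-1}+iW_{k-1}'+\sum_{j=1}^{k-1}W_jB_{k-j}\Big].\tag{S6}$$

For $j\ge1$ we have $\Pi W_j=0$, and consequently $\Pi W_j'=\Pi(W_jB_i)=0$. It follows that $W=\sum_{k=0}^RW_k$ and $B=\sum_{k=1}^RB_k$ satisfy Eq. (S5) with

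$$Z=VW_R-iW_R'-\sum_{\substack{1\le i,j\le R\\ i+j>R}}W_iB_j.\tag{S7}$$

We need two facts about the support of $W_k$ and of the terms in the bracket in Eq. (S6). First, their range is at most $3k$, by induction.

Second, each matrix element contains only polynomially many harmonics. By Eq. (3), every harmonic in column $n'$ of $V$ has the form $\mu=\sigma n'+\nu$, with integers $|\sigma|\le1$ and $|\nu|\le N+4$. Multiplying an operator of order $k-1$ by $V$ adds one such harmonic, taken from a column within $3(k-1)$ of $n'$. Multiplying by $B_i$ moves the column by at most one site and adds no harmonic. By induction, the harmonics at order $k$ have

$$\mu=\sigma n'+\nu,\qquad|\sigma|\le k,\qquad|\nu|\le k(N+4+3k).$$

Each matrix element therefore contains at most $CNR^3$ harmonics. Summing over those that occur,

$$\sum_{\mu\ne0}\frac1{|\mu|}\le C\ell.\tag{S8}$$

### B. Norms and denominators

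For a coefficient $f$ at a fixed time $s$, define

$$|f|_q=\sum_{p=0}^q\frac{(a\tau)^p}{(p!)^\gamma}\,|f^{(p)}(s)|.$$

The constant $a>0$ is chosen so that the terms with $p\ge1$ sum to at most $1/2$, for all $s$ and $q$, when $f$ is any of $\sin\theta$, $\cos\theta$, $\tan2\theta$, $\sec2\theta$, $\tau\theta'$, or $w(s/\tau)$. The Gevrey bounds make this possible with $a$ independent of $\tau$. The Leibniz rule and a shift of the summation index give

$$|f_1f_2|_q\le|f_1|_q|f_2|_q,\qquad |f'|_{q-1}\le\frac{q^\gamma}{a\tau}|f|_q.\tag{S9}$$

The terms with $p\ge1$ in $|\Delta|_q$ sum to at most $F/2$. Expanding $1/\Delta$ in a geometric series about its value at $s$ gives $|1/\Delta|_q\le(|\Delta(s)|-F/2)^{-1}$. By Eqs. (S1) and (S3), for $|n-n'|\le3R$ and $A\ge3$,

$$|1/\Delta|_q\le\begin{cases}2/F,&\mu=0,\text{ different pairs},\\[2pt] 1/|\mu|,&\mu\neq0.\end{cases}\tag{S10}$$

In particular, all divisions in Eq. (S6) are well defined.

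For operators we suppress the index $q$ and use

$$\|X\|_1=\sum_d\sup_n\sum_\mu|X_{n+d,n,\mu}|_q,\qquad \|X\|_\infty=\sum_d\sup_{n,\mu}|X_{n+d,n,\mu}|_q,$$

$$\|X\|_*=\|X^0\|_1+\kappa^{-1}\|X^{\rm osc}\|_1.$$

The operator norm satisfies $\|X\|\le\|X\|_1\le\|X\|_*$. Products obey

$$\|XY\|_1\le\|X\|_1\|Y\|_1,\qquad\|XY\|_\infty\le\|X\|_\infty\|Y\|_1.$$

For an operator with only $\mu=0$ terms, the three norms coincide.

Each coefficient of $V$ is a sum of boundedly many terms, and each matrix element has at most $CN$ harmonics. Thus

$$\|V^0\|_1\le C/\tau,\qquad\|V\|_\infty\le CF,\qquad\|V\|_1\le CNF.\tag{S11}$$

### C. Bounds on the expansion

Let $X=W_{k-1}$. We have $(VX)^0=V^0X^0+(V^{\rm osc}X^{\rm osc})^0$. Equations (S1) and (S11) then give

$$\|(VX)^0\|_1\le C(\tau^{-1}+F\kappa)\|X\|_*\le CF\kappa\|X\|_*,\qquad \|(VX)^{\rm osc}\|_\infty\le CF\|X\|_*.$$

Applying $\mathcal R$ multiplies the first bound by at most $2/F$. By Eqs. (S8) and (S10), it turns the second into a bound $CF\ell\|X\|_*$ in the norm $\|\cdot\|_1$. Since $F\ell/\kappa=\kappa$, there is a constant $C_0$ such that

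$$\|\Pi(VX)\|_1\le C_0F\kappa\|X\|_*,\qquad\|\mathcal R(VX)\|_*\le C_0\kappa\|X\|_*.\tag{S12}$$

For the other terms in Eq. (S6) it suffices to use

$$\|\mathcal RY\|_*\le\frac2F\|Y\|_*,\qquad\|W_jB_i\|_*\le\|W_j\|_*\|B_i\|_1.$$

Let $x_k=\|W_k\|_*$, evaluated with $q=R+1-k$ derivatives. Then $x_0=1$, $x_1\le C_0\kappa$, and $\|B_k\|_1\le C_0F\kappa\,x_{k-1}$. For $k\ge2$, Eqs. (S1), (S6), and (S9) yield

$$x_k\le\Big(3C_0\kappa+\frac2{aA}\Big)x_{k-1}+2C_0\kappa\sum_{j=1}^{k-2}x_jx_{k-1-j}.$$

Suppose that $x_j\le2C_0\kappa\,2^{-j}$ for $1\le j<k$. Then

$$x_k\le2C_0\kappa\,2^{-(k-1)}\Big[3C_0\kappa+\frac2{aA}+4C_0^2R\kappa^2\Big].$$

By Eq. (S1), the bracket is at most $1/2$ once $A$ exceeds a constant independent of $N$ and $R$. Hence, uniformly in $s$,

$$x_k\le2C_0\kappa\,2^{-k}\qquad(1\le k\le R).\tag{S13}$$

For large $A$ this has three consequences:

$$\|W-1\|\le\frac12,\qquad \tau\|B-B_1\|\le2C_0^2\tau F\kappa^2=\frac{2C_0^2}A,\qquad \tau\|Z\|\le C\epsilon_R.\tag{S14}$$

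To obtain the last, note that the three terms in Eq. (S7) are bounded by $CNF2^{-R}$, $CF2^{-R}$, and $CRF2^{-R}$, and that $\tau F=AR^\gamma$.

### D. The propagator

Write the dressed-frame state as $W\xi$. By Eq. (S5), $\xi$ evolves under $\mathcal E+B+W^{-1}Z$. Its propagator between any two times has norm at most 3, because the physical evolution is unitary, $\|W\|\le3/2$, and $\|W^{-1}\|\le2$.

Let $U_B$ be the propagator of $\mathcal E+B$, which is block diagonal in the pairs. It need not be unitary. However, its norm between any two times is at most $\exp\int\|B\|\,ds\le C$, by Eqs. (S4) and (S14).

At both ends of the pulse $W=O=1$. Duhamel's formula therefore shows that the exact propagator $U_K$ of Eq. (3) obeys

$$\|U_K(\tau)-U_B(\tau)\|\le C\epsilon_R.\tag{S15}$$

This holds for all $|z_m|\le3$. Errors in these amplitudes change the gates but preserve the decoupling of the pairs. The laboratory-frame propagator $U$ differs from $U_K(\tau)$ only by the diagonal factor $e^{-i(\hat n^2-F\hat n)\tau}$.

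## III. Calibration of the gates

In the interaction picture of $\mathcal E$,

$$U_B(\tau)=e^{-i\int_0^\tau\mathcal E\,ds}\bigoplus_mG_m.$$

The two levels of each driven pair are degenerate wherever $w\ne0$, and their accumulated phase difference there is $\beta$. Equations (S4) and (S14) and Duhamel's formula give, in the basis $(|2m\rangle,|2m+1\rangle)$,

$$G_m=\exp\Big[-i\begin{pmatrix}0&z_m^*\\ z_m&0\end{pmatrix}\Big]+\Gamma_m,\qquad\|\Gamma_m\|\le\frac CA.\tag{S16}$$

The correction $\Gamma_m$ depends on the amplitudes of all pairs, so they must be calibrated together.

The derivation of Eq. (S13) did not use the Hermiticity of $V$. We may therefore treat all the $z_m$ and $z_m^*$ as independent complex variables of modulus at most 3. The operator $B$ is a polynomial in these variables, so $\Gamma_m$ is holomorphic, and the bound in Eq. (S16) holds on this whole polydisc. Now apply Cauchy's estimate along complex lines through the polydisc of radius 2. For amplitudes $z$ and $\tilde z$ in that smaller polydisc,

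$$\|\Gamma_m(z)-\Gamma_m(\tilde z)\|\le\frac CA\max_{m'}|z_{m'}-\tilde z_{m'}|.\tag{S17}$$

The constant does not depend on the number of pairs.

We parametrize the amplitudes as

$$z_m=-iy_m^*\,\frac{\arctan|y_m|}{|y_m|},\qquad|y_m|\le2.$$

This map has Lipschitz constant 1 and gives $|z_m|<2$. The first row of the exponential in Eq. (S16) is then $\cos|z_m|\,(1,y_m)$, with $\cos|z_m|\ge1/\sqrt5$. Consequently,

$$\frac{(G_m)_{12}}{(G_m)_{11}}=y_m+e_m(y).$$

In the maximum norm, both the size and the Lipschitz constant of $e$ are at most $C/A$. We take $A$ large enough that this is at most $1/2$.

The target ratios $\rho_m=(g_m)_{12}/(g_m)_{11}$ satisfy $|\rho_m|\le1$. The iteration

$$y\ \longmapsto\ \rho-e(y)\tag{S18}$$

therefore maps the polydisc $|y_m|\le2$ into itself and is a contraction. It converges geometrically to a unique fixed point. Each step requires only the finite recursion (S6) and the solution of one $2\times2$ equation per pair.

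At the fixed point, the first row of $G_m$ is proportional to that of $g_m$. Hence

$$G_mg_m^\dagger=\begin{pmatrix}\alpha_1&0\\ \alpha_3&\alpha_2\end{pmatrix}.$$

Since $U_K$ is unitary, Eq. (S15) implies $\|G_m^\dagger G_m-1\|\le C\epsilon_R$. We may assume that this bound is below $1/2$, as otherwise Eq. (10) holds trivially with a larger constant. It follows in turn that

$$|\alpha_2|=1+O(\epsilon_R),\qquad \alpha_3=O(\epsilon_R),\qquad|\alpha_1|=1+O(\epsilon_R).$$

Thus $G_m$ is within $C\epsilon_R$ of $\mathrm{diag}(e^{i\arg\alpha_1},e^{i\arg\alpha_2})\,g_m$. The norm of a direct sum is the largest norm of its blocks. Collecting all diagonal factors into $D$ and using Eq. (S15) gives Eq. (10), which proves the Proposition. ∎

## IV. Decomposition of the target dynamics

We prove Eq. (11) using a single-particle version of the block decompositions of Ref. [17].

Passing to the interaction picture of the site energies changes $U_h$ by a diagonal unitary on the left. It leaves the moduli of the tunneling elements unchanged. We may therefore assume that $h$ has zero diagonal. The row-sum bound then gives $\|h\|\le J$, and the same bound holds for any Hermitian matrix obtained by deleting bonds from $h$.

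Set

$$k=\big\lceil\log_2(4Ne^{3JT}/\epsilon)\big\rceil,\qquad L=2r(k+1).$$

If $L\ge N$, we apply Ref. [16] to $U_h$ directly. Otherwise we cut the chain after the sites $L,2L,\dots$ and write $h=h_{\rm cut}+\sum_ih_i$, where $h_i$ contains the bonds crossing the $i$th cut.

The propagator $U_{\rm cut}$ of $h_{\rm cut}$ is block diagonal, with blocks of size at most $L$. We have $U_h=U_{\rm cut}Y$, where $Y$ is generated by

$$\sum_iX_i,\qquad X_i=U_{\rm cut}^\dagger h_iU_{\rm cut}.$$

Let $P_i$ project onto the sites of the chain in $(iL-L/2,\,iL+L/2]$. These windows are disjoint. The operator $h_i$ is supported within $r$ sites on either side of its cut, and each order of the Dyson series of $U_{\rm cut}^\dagger$ extends the support by at most $r$ sites. Only orders above $k$ can leave the window, so at all times up to $T$,

$$\|(1-P_i)U_{\rm cut}^\dagger h_i\|\le J\sum_{p>k}\frac{(JT)^p}{p!}\le Je^{2JT}2^{-k}.$$

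Since $X_i$ is Hermitian, $\|X_i-P_iX_iP_i\|\le2Je^{2JT}2^{-k}$. Replacing every $X_i$ by $P_iX_iP_i$ thus changes $Y$ by at most

$$2NJT\,e^{2JT}2^{-k}\le2Ne^{3JT}2^{-k}\le\epsilon/2.$$

The modified $Y$ is block diagonal in the windows.

We have approximated $U_h$ by a product of two block-diagonal unitaries with blocks of size at most $L$. By Ref. [16], each block needs at most $L$ layers and a diagonal unitary. All blocks of one factor run in parallel, with at most one extra layer to align their parities. The total depth is at most $2(L+1)=O[r(JT+\Lambda)]$. Together with the case $L\ge N$, this proves Eq. (11). ∎
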